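# The hard phase of the planted matching problem on random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perfect matching is hidden in a weighted random $k$-hypergraph. For every $k\ge3$ and general weight densities, we prove that belief propagation has a sharp recovery threshold at which its error jumps. We also prove that this threshold is strictly separated from the information-theoretic one: between the two, maximum likelihood finds the matching exactly while every local algorithm errs on a positive fraction of it. For large $k$ we locate the algorithmic threshold at average degree $(e+o(1))\,k\int\hat p^2/p$, where $\hat p$ and $p$ are the planted and non-planted weight densities. For exponential weights this reads $\lambda_{\rm alg}\sim 2/(ek)$. On sparse hypergraphs, exact recovery is achieved in polynomial time up to the algorithmic threshold.

## I. Introduction

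Statistical physics predicts that a first-order transition in an inference problem comes with a hard phase, in which the signal is determined by the data but belief propagation (BP) does not find it. The usual evidence is a numerical evaluation of two thresholds, one model at a time.

The planted matching problem arose from particle tracking [1]. On graphs, its recovery threshold is set by a Bhattacharyya coefficient and is reached by an efficient algorithm [2–4]. Adomaityte, Toshniwal, Sicuro and Zdeborová [5] found a different picture on $k$-hypergraphs with $k\ge3$. Solving the cavity equations numerically for exponential weights, they observed a jump in the error of BP and a hard phase, located for $k=3$ at $0.43<\lambda<0.578$. They left open an explicit criterion for the algorithmic threshold.

The closest rigorous work is by Villani and Yang [6], on the $k$-partite ensemble. They bound the information-theoretic threshold, which without weights is close to average degree $e^{k-1}$. They obtain exact recovery in polynomial time by peeling, up to degree of order $\log k$, and by linear algebra, up to degree $(k-1)/4$. Their BP threshold is heuristic, and the computational gap is a conjecture.

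Our main result is that the hard phase of BP, and of all local algorithms, exists for every $k\ge3$ and every pair of weight densities. The proof evaluates neither threshold. We also prove the jump, and we determine the algorithmic threshold to leading order in $k$. For large $k$, this raises the range of efficient exact recovery without weights from $(k-1)/4$ to $(e-o(1))k$.

Channel degradation and Bhattacharyya recursions are standard in coding theory [7]. The constant $e$ arises by the same mechanism as for hidden cliques and communities [8]. Our separation argument is inspired by the guesses and confirmations of the Maxwell decoder [9], and by the use of rare local modifications to prove strict inequalities in percolation [10].

Section II defines the model and Section III describes BP on the limiting tree. Section IV treats the algorithmic transition, Section V the hard phase, and Section VI concludes. Two appendices pass from small error to exact recovery.

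## II. The ensemble and the two thresholds

Fix $k\ge3$ and $c>0$. Let $\hat p$ and $p$ be densities that are positive on the same set $\Gamma$ and vanish elsewhere, with $\int\hat p=1$. (The pruning of Ref. [5] reduces different supports to this case.) We allow both the *sparse case* $\int p=1$ and the *dense case* $\int p=\infty$. Put
$$L=\frac{\hat p}{p},\qquad \mathcal B=\int\sqrt{p\hat p},\qquad \chi=\int\frac{\hat p^2}{p},$$
and assume $\mathcal B<\infty$, which is automatic in the sparse case. We write $\hat L=L(w)$ for $w\sim\hat p$, and $p(W)=\int_Wp$.

The hypergraph $G$ has $n=kN$ vertices. Its edges are ordered $k$-tuples with weights $w_e$.

1. The planted matching $M$ is a uniform partition of the vertices into $N$ tuples, with independent weights of density $\hat p$.
2. On every tuple, non-planted edges form a Poisson process of intensity $c\,p(w)\,dw/(kn^{k-1})$.

Tuples with a repeated vertex carry no information and may be discarded or restored at will. Without them, the sparse case is within $o(1)$ in total variation of the ensemble of Ref. [5]. The main example of that paper, exponential weights of rate $\lambda$ with the degree cutoff removed, is after rescaling the dense case
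$$\hat p(w)=e^{-w},\qquad p(w)=1\quad(w>0),\qquad c=1/\lambda. \tag{1}$$

The *status* $\sigma_e$ of an edge is $1$ if it is planted and $0$ otherwise. The planted edge at $v$ is $e(v)$. The posterior gives a perfect matching $M'$ probability proportional to $L(M')=\prod_{e\in M'}L_e$, where $L_e=L(w_e)$. Its marginals are denoted $\mu_e$. The error of an edge set $\hat M$ is $\varrho=|\hat M\triangle M|/(2N)$.

Let $c_{\rm it}$ be the supremum of the $c$ for which the most likely matching equals $M$ with high probability. It then does so for every $c<c_{\rm it}$, since it is the optimal guess and an observer can add noise.

A *local algorithm* has a radius $t$ and a set $U$ with $p(U)<\infty$, both independent of $N$. In the sparse case one can take $U=\Gamma$. It discards the edges with weights outside $U$, and decides on each remaining edge, possibly at random, from its unlabelled weighted neighbourhood of radius $t$. Let $\varrho_{\rm loc}(c)$ be the infimum of $\liminf_N\mathbb E\varrho$ over local algorithms.

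## III. Belief propagation

### A. The limiting tree

Let $P_\sigma^t$ be the law of the first $t$ generations below a vertex whose parent edge has status $\sigma$. Statuses are not recorded, and $P^0_\sigma$ is trivial. A *branch* consists of a child edge's weight and its $k-1$ subtrees. Put
$$\nu_0^t=cp\otimes(P_0^t)^{\otimes(k-1)},\qquad \nu_1^t=\hat p\otimes(P_1^t)^{\otimes(k-1)}.$$
Under $P_1^{t+1}$ the branches form a Poisson process of intensity $\nu_0^t$. Under $P_0^{t+1}$ there is one further independent branch, of law $\nu_1^t$.

By the standard breadth-first exploration, the mean empirical measures of the neighbourhoods of non-planted and planted edges, divided by $N$, converge in total variation to
$$C_0=cp\otimes(P_0^t)^{\otimes k},\qquad C_1=\hat p\otimes(P_1^t)^{\otimes k}.$$
The same holds with statuses and independent labels recorded, and local counts obey the law of large numbers.

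In the dense case these statements apply to edges with weights in $U$, and we let $U\uparrow\Gamma$ after $N\to\infty$. The integrals $\int\min(dC_0,dC_1)$ and $\int\sqrt{dC_0dC_1}$ converge in this last limit, by martingale convergence and $\mathcal B<\infty$. We leave this truncation implicit.

The *affinity* $\int\sqrt{dP\,dQ}$ of two measures cannot decrease when a common random map is applied to them. For any observation $O$ with posterior marginals $\mu_e^O$,
$$\mathbb E\sum_e\sqrt{\mu^O_e(1-\mu^O_e)}=\text{affinity of the measures }\ \mathbb E\sum_{e:\sigma_e=\sigma}\delta_{(O,e)},\quad\sigma=0,1. \tag{2}$$
This holds because $\mu_e^O$ is the density of the second measure with respect to their sum. Retaining only $w_e$ bounds (2) by $N\sqrt c\,\mathcal B$.

### B. The messages and their distribution

By the Mecke formula [11], the likelihood ratio $A=dP_0^{t+1}/dP_1^{t+1}$ is the sum of $d\nu_1^t/d\nu_0^t$ over the branches. Thus
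$$A^{t+1}_{v\to e}=\sum_{f\ni v,\,f\ne e}\frac{L_f}{c}\prod_{u\in f\setminus v}\frac1{A^t_{u\to f}},\qquad A^0=1. \tag{3}$$
These are the Bayes-optimal BP equations of Ref. [5], with $A\propto e^{-h}$. Under truncation one adds $\hat p(\Gamma\setminus U)$ to the sum. The values $0$ and $\infty$ certify the status of an edge, so they never conflict.

Let $A_t$ have the law of the message under $P_1^t$, so that $\mathbb EA_t\le1$. With independent copies $A_t^{(i)}$, put
$$X_t=\frac{\hat L}{c\,A_t^{(1)}\cdots A_t^{(k-1)}}\in(0,\infty].$$
This is $d\nu_1^t/d\nu_0^t$ under $\nu_1^t$. The Laplace functional of the Poisson process gives
$$\mathbb Ee^{-sA_{t+1}}=e^{-s+R_t(s)},\qquad R_t(s)=\mathbb E\int_0^s(1-e^{-yX_t})\,dy. \tag{4}$$

BP accepts $e$ when $L_e>c\prod_{v\in e}A^t_{v\to e}$. This is the likelihood-ratio test between $C_1$ and $C_0$, so it is asymptotically optimal at radius $t$. Its error is
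$$\varrho_t=\tfrac12\,\mathbb E\min\Big\{1,\ \frac{c}{\hat L}\prod_{i=1}^kA_t^{(i)}\Big\},\qquad \varrho_t\downarrow\varrho_{\rm loc}. \tag{5}$$

Finally, let $b_t=\mathbb E\sqrt{A_t}$ be the affinity of $P_0^t$ and $P_1^t$. Subadditivity of the square root in (3) gives
$$b_{t+1}\le\int\sqrt{d\nu_0^t\,d\nu_1^t}=\sqrt c\,\mathcal B\,b_t^{k-1}. \tag{6}$$
Both $b_t$ and $\varrho_t$ are nondecreasing in $c$, since non-planted branches can be added without knowing any status. We define $c_{\rm alg}=\sup\{c:b_t\to0\}$.

## IV. The algorithmic transition

### A. The jump

**Theorem 1.** *For every $k\ge3$ we have $\mathcal B^{-2}\le c_{\rm alg}<\infty$. If $c<c_{\rm alg}$, then $\varrho_{\rm loc}(c)=0$, and in the sparse case a polynomial-time algorithm outputs $M$ with high probability. If $c>c_{\rm alg}$, then*
$$\varrho_{\rm loc}(c)\ge\tfrac12\,(c_{\rm alg}\mathcal B^2)^{-k/(k-2)}\ \mathbb E\frac{c_{\rm alg}}{c_{\rm alg}+\hat L}>0. \tag{7}$$

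*Proof.* By (6), either $b_t\to0$ or, for every $t$,
$$b_t\ge b_*:=(c\mathcal B^2)^{-1/(2k-4)}. \tag{8}$$
Since $b_0=1$, this gives $c_{\rm alg}\ge\mathcal B^{-2}$. For $c<c_{\rm alg}$, Eq. (5) gives $\varrho_t\le\frac12\sqrt c\,\mathcal Bb_t^k\to0$. The remaining errors are removed in Appendix B.

Let $\Pi=\prod_{i\le k}A_t^{(i)}$ and $z>0$. Since $\Pi=\min(1,\Pi/z)\max(\Pi,z)$, Cauchy–Schwarz gives $b_t^{2k}\le(1+z)\,\mathbb E\min(1,\Pi/z)$. Taking $z=\hat L/c$ yields
$$\varrho_t\ge\tfrac12b_t^{2k}\,\mathbb E[c/(c+\hat L)].$$
Insert (8) at degrees decreasing to $c_{\rm alg}$ and use monotonicity to obtain (7).

It remains to show $c_{\rm alg}<\infty$. Put $u_t=\mathbb E[X_t/(1+X_t)]$. We have
$$\int_0^s(1-e^{-yx})\,dy\le\min\Big(s,\frac{s^2x}2\Big)\le\Big(s+\frac{s^2}2\Big)\frac{x}{1+x}.$$
For $S\ge2$, Eq. (4) and Markov's inequality therefore give
$$R_t(S)\le S^2u_t,\qquad \mathbb P[A_{t+1}<\tfrac12]\le e^{-S/2+S^2u_t}. \tag{9}$$
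If $u_t\le u\le\frac14$, the choice $S=u^{-1/2}$ yields
$$u_{t+1}\le(k-1)e^{1-1/(2\sqrt u)}+\mathbb E\min(1,2^{k-1}\hat L/c).$$
Choose $u$ small and then $c$ large, so that each term is at most $u/2$. Then $u_t\le u$ for all $t$, and (9) keeps $b_t$ away from zero. ∎

### B. An explicit criterion for large $k$

**Theorem 2.** *Fix $p$ and $\hat p$. As $k\to\infty$,*
$$c_{\rm alg}/k\to e\chi,$$
*including when $\chi=\infty$. If $c=\gamma k$ with fixed $\gamma>e\chi$, then $\varrho_{\rm loc}\ge\frac12-O(1/k)$.*

The value $\frac12$ is the error of the empty set, so for large $k$ local algorithms pass from full recovery to asymptotically none. Without weights, $\chi=1$. In the exponential model (1), $\chi=\frac12$ and $\lambda_{\rm alg}\sim2/(ek)$.

*Proof of failure for $\gamma>e\chi$.* From (4), $\int_0^\infty e^{-s}R_t(s)\,ds=u_t$. Integrate (4) over $[0,S]$, using $e^R\le1+Re^R$ and (9). This gives $\mathbb E\int_0^Se^{-sA_{t+1}}ds\le1+u_te^{S^2u_t}$, and hence
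$$\mathbb E\big[A_{t+1}^{-1};\,A_{t+1}\ge\tfrac12\big]\le\frac{1+u_te^{S^2u_t}}{1-e^{-S/2}}.$$

Suppose $u_t\le1/k$ and take $S=6\ln k$. Uniformly in $t$, the right side is at most $1+(1+o(1))/k$, and $\mathbb P[A_{t+1}<\frac12]=O(k^{-3})$. Bound $X/(1+X)$ by $1$ if some incoming message is below $\frac12$, and by $X$ otherwise. Since $\mathbb E\hat L=\chi$,
$$u_{t+1}\le O(k^{-2})+\frac{(e+o(1))\chi}{\gamma k}\le\frac1k$$
for large $k$. Also $u_0\le\chi/c\le1/k$, so the bound holds for all $t$. Finally, (5) gives
$$1-2\varrho_t\le\mathbb P[A_t<\tfrac12]+\mathbb P[X_t>\tfrac12]=O(1/k).$$

*Proof of success for $\gamma<e\chi$.* Put $\beta_t=b_t^{k-1}$. We first show that, for large $k$, $\beta_t$ falls below any prescribed constant.

Fix $K$ and degrade the tree from the leaves upwards. At each vertex, add independent branches so that the current non-planted intensity $\tilde\nu_0$ becomes $\max(\tilde\nu_0,k\tilde\nu_1/K)$. The degraded messages $\tilde A_t$ satisfy (4) with
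$$\tilde X_t=\min\Big\{\frac Kk,\ \frac{\hat L}{c\prod_{i<k}\tilde A_t^{(i)}}\Big\},$$
and $b_t\le\mathbb E\tilde A_t^{1/2}$.

The $j$th cumulant of $\tilde A_{t+1}$ is $\mathbb E\tilde X_t^{j-1}$. So its mean is $1$, its variance is $\mathbb E\tilde X_t$, and its fourth central moment is $O(k^{-2})$. Suppose $k\,\mathbb E\tilde X_t\to s$, and let $\xi_i=\tilde A^{(i)}_{t+1}-1$. Lyapunov's theorem gives $\sum_{i<k}\xi_i\Rightarrow\mathcal N(0,s)$. Moreover $\sum\xi_i^2\to s$ and $\max|\xi_i|\to0$ in probability. Expanding the logarithm and using induction, we obtain for each fixed $t$
$$\ln\prod_{i<k}\tilde A^{(i)}_t\Rightarrow\mathcal N(-s_t/2,\,s_t).$$
Here $s_0=0$ and, with $Z$ standard normal,
$$s_{t+1}=F_K(s_t),\qquad F_K(s)=\mathbb E\min\{K,\ \gamma^{-1}\hat L\,e^{s/2+\sqrt sZ}\}.$$

The continuous functions $F_K$ increase to $(\chi/\gamma)e^s$, which exceeds $s$ because $\chi/\gamma>1/e$. Given $s^*$, compactness provides $K$ with $F_K(s)>s$ on $[0,s^*]$. Then $s_t>s^*$ for some $t$. The products have mean one, so their square roots are uniformly integrable, and $\limsup_k\beta_t\le e^{-s^*/8}$.

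To finish, note that $\mathbb EX_t^{-1/2}=\sqrt c\,\mathcal B\beta_t$. So $X_t\ge x:=1/(4c\mathcal B^2\beta_t^2)$ with probability at least $\frac12$, and $R_t(s)\ge\frac18\min(1,x)$ for $s\ge1$. Therefore
$$1-b_{t+1}=\frac1{2\sqrt\pi}\int_0^\infty e^{-s}\big(e^{R_t(s)}-1\big)s^{-3/2}ds\ge a_0\min(1,x)$$
for an absolute constant $a_0>0$. It follows that
$$\beta_{t+1}\le\max\big\{e^{-a_0(k-1)},\ e^{-a_0/(8\gamma\mathcal B^2\beta_t^2)}\big\}.$$
The second entry is at most $\beta_t/2$ once $\beta_t$ is below a constant independent of $k$. Hence eventually $\beta_t\le e^{-a_0(k-1)}$. By (6), $b_{t+1}$ is then exponentially small in $k$, while $b_*\to1$. So (8) fails, and $b_t\to0$. ∎

## V. The hard phase

**Theorem 3.** *For every $k\ge3$ and all $p,\hat p$ as in Section II,*
$$c_{\rm alg}<c_{\rm it}.$$
*In particular, $\lambda_{\rm it}<\lambda_{\rm alg}$ in the exponential model (1) for every $k\ge3$.*

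The constraint at a vertex of very high degree is of little use to BP, because the sum in (3) is nearly deterministic there. Yet it still rejects a distant matching with probability bounded away from zero. We hide a few such constraints and show that BP, helped by very little side information, succeeds without them. This leaves a short list of matchings, and the hidden constraints eliminate the wrong ones.

We use the following lemma, proved in Appendix A. Let $\Delta_N(c)=\mathbb E[1-\mu_{e(v)}]$ for a fixed vertex $v$.

**Lemma 1.** *For every $\bar c$ there is $\alpha\in(0,1)$ such that $c\le\bar c$ and $\limsup_N\Delta_N(c)\le\alpha/8$ imply $c_{\rm it}\ge c$.*

Write $c_0=c_{\rm alg}$. Take $\alpha$ for $\bar c=2c_0$, and put $\theta=\alpha/80$. For $\delta\in(0,\frac12)$, to be chosen last, we work at
$$c=(1+\delta)c_0,\qquad\text{and we put}\qquad c'=(1-\delta)c<c_0.$$
Below, $O(1/D)$ and $o_D(1)$ refer to $D\to\infty$ and are uniform in $\delta$.

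### A. Hiding constraints

In the sparse case let $W=\Gamma$. In the dense case fix $W$ with $p(W)<\infty$ and $\hat p(W)\ge1-\theta$. A *$W$-edge* is an edge with weight in $W$. The *degree* of a vertex is the number of its occurrences in $W$-edges.

Let $D\ge4$. A *hub* is a vertex of degree $D$. In the sparse case we also require all its neighbours to have degree $D$. The limiting probability $\pi_D$ of being a hub is bounded away from zero for $c\in[c_0,2c_0]$. By the ratio of consecutive Poisson probabilities, the planted edge of a hub is a $W$-edge with probability $1-O(1/D)$.

Declare each vertex a *candidate* independently with probability $\eta$, and call the candidate hubs *marked*. Their number $m$ satisfies $m/\bar m\to1$ in $L^1$, where $\bar m=\eta\pi_Dn$.

Form $G'$ by replacing each occurrence of a marked vertex in a $W$-edge by a *blank*. The weights, the other entries of the tuples, the candidates and the marks remain visible. Thus $G'$ hides only how the $mD$ blanks are distributed among the marked vertices. We continue to regard $M$ as a subset of the edges.

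**Lemma 2.** *For every $\zeta>0$ and all sufficiently large $D$, there are $\eta,\delta>0$ such that the conditional entropy satisfies $H(M\mid G')\le\zeta\bar m$ for large $N$.*

### B. Proof of Lemma 2

*Flag* each non-planted edge independently with probability $\delta$. On the limiting tree, flagged branches carry no information. Once the flags are observed, the messages therefore have the laws of Section III at degree $c'$, and $b_t\to0$.

Let $b_\circ=(2\sqrt{c_0}\,\mathcal B)^{-1/(k-2)}<1$, and let $t_1$ be the first $t\ge2$ with $b_t<b_\circ$. Then $b_{t_1-2}\ge b_\circ$.

**Step 1: imitating the subtree below a hub.** For $q,\kappa\in(0,1)$, define a random symbol $Y$ depending on a status $\sigma$:

- If $\sigma=1$, then $Y\sim{\rm Bin}(D-1,\kappa)$.
- If $\sigma=0$, then $Y=\bot$ with probability $q$, and otherwise $Y\sim1+{\rm Bin}(D-2,\kappa)$.

We claim that for every $q$ there is $\kappa$ with the following property, for all large $D$ and all $\delta$. Consider a hub whose parent is a $W$-edge of status $\sigma$. Its flagged subtree of depth $t_1$ can be sampled exactly from $Y$, without knowledge of $\sigma$.

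Let $Q_\sigma$ be the law of a branch of the hub whose top edge $f$ is a $W$-edge of status $\sigma$. In the sparse case this includes conditioning the $k-1$ child vertices $u$ of $f$ to have degree $D$. That event is $(D-1)/c$ times more likely, for each $u$, when $f$ is non-planted. Thus, for unflagged $f$,
$$\frac{dQ_1}{dQ_0}=\frac c{c'}L_f\prod_u\frac{D-1}{cA_u}\quad\text{(sparse)},\qquad \frac{dQ_1}{dQ_0}=\frac{c\,p(W)}{c'\hat p(W)}L_f\prod_u\frac1{A_u}\quad\text{(dense)},$$
where $A_u$ is the message of depth $t_1-1$ from $u$.

These ratios are tight under $Q_1$, uniformly in $\delta$ as $D\to\infty$. To see this, note that under $P_0^{t_1-2}$ the variable $A^{-1/2}$ has mean at least $b_\circ$ and second moment at most $1$. By Paley–Zygmund, $A^{-1}\ge b_\circ^2/4$ with probability at least $b_\circ^2/4$. Put $a=(b_\circ^2/4)^{k-1}$. Under $Q_1$, all child edges $g$ of $u$ are non-planted. Given their weights, each independently contributes at least $aL_g/c_0$ to $A_u$ with probability at least $a/2$.

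- In the sparse case there are $D-1$ such edges. By the law of large numbers, $A_u/(D-1)$ exceeds a fixed positive constant with probability $1-o_D(1)$.
- In the dense case, $A_u$ dominates the sum of $aL/c_0$ over a Poisson process of intensity $ac_0p/2$. This sum is almost surely positive, because $\int p=\infty$.

Hence there is $K\ge1$, independent of $D$ and $\delta$, with $Q_1[dQ_1/dQ_0>K]\le q/2$ for large $D$. Let $Q_*$ be $Q_1$ conditioned on $dQ_1/dQ_0\le K$, and let $\kappa=1/(2K)$. Then
$$Q_1\ge(1-q/2)Q_*,\qquad Q_0=\kappa Q_*+(1-\kappa)Q_{**}$$
for some probability measure $Q_{**}$.

Let $T_j$ be the law of a subtree with $j$ branches from $Q_*$, with $D-1-j$ branches from $Q_{**}$, and with the usual non-planted Poisson branches of weight outside $W$.

If $\sigma=1$, the hub has $D-1$ independent $Q_0$-branches, so its subtree has law $\mathbb E\,T_{{\rm Bin}(D-1,\kappa)}$. If $\sigma=0$, then with probability $1-O(1/D)$ it has one $Q_1$-branch and $D-2$ $Q_0$-branches. For large $D$ its law therefore dominates $(1-q)\,\mathbb E\,T_{1+{\rm Bin}(D-2,\kappa)}$ as a measure. Sample from $T_j$ when $Y=j$, and from the normalised remainder when $Y=\bot$. This proves the claim.

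**Step 2: the cost of side information.** Let $\mathcal S$ consist of:

1. the flags;
2. for each marked vertex, whether its planted edge is a $W$-edge and, if not, which edge it is;
3. for each blank, an independent symbol $Y$ generated from the status of its edge.

For any reference law depending only on $G'$, the information $I(M;\mathcal S\mid G')$ is at most the mean Kullback–Leibler divergence from the law of $\mathcal S$ given $(M,G')$ to the reference. We use a product reference.

For item 1, flag every edge with probability $\delta$. Only planted edges contribute, and the cost is $-N\ln(1-\delta)$.

Item 2 is needed only in the dense case. Give probability $1-1/D$ to the answer "a $W$-edge". Divide the rest among the incident edges of weight outside $W$, in proportion to $L$. The non-planted edges at a vertex have total $L$ of mean at most $c$, and $\mathbb E\ln(1+c/\hat L)\le\sqrt c\,\mathcal B$. So the mean cost is $O(D^{-1}\ln D)$ per marked vertex.

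For item 3, mix the law of $Y$ for $\sigma=0$ with a mass $D^{-2}$ at $0$. A non-planted blank costs $-\ln(1-D^{-2})$. For $j\ge1$,
$$\frac{\mathbb P[{\rm Bin}(D-1,\kappa)=j]}{\mathbb P[1+{\rm Bin}(D-2,\kappa)=j]}=\frac{\kappa(D-1)}j.$$
So a planted blank costs at most
$$-\ln\big[(1-q)(1-D^{-2})\big]+\mathbb E\Big[\ln\frac{\kappa(D-1)}Y;\,Y\ge1\Big]+2(1-\kappa)^{D-1}\ln D,$$
which is $-\ln(1-q)+o_D(1)$ by binomial concentration. There are $mD$ blanks, of which at most $m$ are planted. Altogether,
$$I(M;\mathcal S\mid G')\le\bar m\,[-\ln(1-q)+o_D(1)]-N\ln(1-\delta)+o(N). \tag{10}$$

**Step 3: decoding with side information.** Given $(G',\mathcal S)$, explore outwards from an edge. During the first $t_2$ generations, stop at every candidate, including every blank. During the next $t_1$ generations, stop only at marked vertices, and attach there a simulated subtree cut at the remaining depth.

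If the marked vertex is reached through a blank, simulate by Step 1. Otherwise it is reached through an edge of weight outside $W$. Item 2 gives the status of that edge, so we can sample directly from the conditional law. Finally, forget the candidates and marks in the last $t_1$ generations.

On the limiting tree these replacements preserve the law. Indeed, the event that $v$ is marked factorises into a condition on its subtree and a condition on the rest. The marks outside that subtree depend on it only through the degree of $v$, which is $D$. Condition on the marked vertices reached and on everything outside their subtrees, including statuses. These subtrees are then independent, with exactly the laws from which we sample.

The output is thus the flagged tree, cut at independent candidates in its first $t_2$ generations. As in (6), the affinity of each of its $k$ subtrees is $\tilde b_{t_2}$, where
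$$\tilde b_0=b_{t_1}<b_\circ,\qquad\tilde b_{s+1}\le\eta+\sqrt{c_0}\,\mathcal B\,\tilde b_s^{\,k-1}.$$
If $\eta\le b_\circ/2$, then by induction $\tilde b_s\le b_\circ$ and $\tilde b_{s+1}\le\eta+\tilde b_s/2$. So $\tilde b_{t_2}\le3\eta$ for large $t_2$.

The binary entropy of $\mu$ is at most $2\sqrt{\mu(1-\mu)}$. Subadditivity of entropy and (2) now give
$$H(M\mid G',\mathcal S)\le2\sqrt{c}\,\mathcal B\,(3\eta)^kN+o(N). \tag{11}$$

The entropy $H(M\mid G')$ is the sum of the left sides of (10) and (11). Choose $q$ small, then $D$ large, then $\eta$ small, and then $\delta$ small. Since $\bar m=k\eta\pi_DN$, each term can be made an arbitrarily small multiple of $\bar m$. ∎

### C. Restoring the constraints

*Proof of Theorem 3.* Apply Lemma 2 with $\zeta=\theta^3/8$ and $D$ large.

Given $(G',M)$, the hypergraph $G$ is uniform over the fillings of the blanks that give $D$ blanks to each marked vertex and make $M$ a perfect matching. This holds because the entries of the tuples are uniform subject to the matching constraint, and all such fillings produce the same marks.

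For another possible matching $M'$, let $J(M')$ be the number of blanks in edges of $M\setminus M'$. Draw a uniform filling valid for $M'$, placing the blanks of $M'$ first. For it to be valid for $M$, the $J$ blanks must go to distinct vertices. After $i$ of them have done so, the next one collides with probability at least $i(D-2)/(mD)\ge i/(2m)$. So the filling is valid for $M$ with probability at most $e^{-J(J-1)/(4m)}$.

By Bayes' formula,
$$\mathbb P[M'\mid G]\le\frac{\mathbb P[M'\mid G]}{\mathbb P[M\mid G]}=\frac{\mathbb P[M'\mid G']}{\mathbb P[M\mid G']}\cdot\frac{\mathbb P[G\mid G',M']}{\mathbb P[G\mid G',M]}.$$
Given $(G',M)$, the mean of the last factor is the probability just bounded. Summing over $M'$, we find that a sample from the posterior given $G$ satisfies
$$\mathbb P[J\ge\theta m\mid G',M]\le\frac{e^{-\theta(\theta m-1)/4}}{\mathbb P[M\mid G']}.$$
By Lemma 2 and Markov's inequality, $\mathbb P[M\mid G']\ge e^{-\theta^2\bar m/8}$ except with probability at most $\theta$. Since $J\le m$, it follows that $\mathbb EJ\le(2\theta+o(1))\bar m$.

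Let $\mathcal E_v$ be the event that $v$ is a hub and $e(v)$ is a $W$-edge. Candidates are independent of $(G,M)$, so $\mathbb EJ=\eta n\,\mathbb E[1-\mu_{e(v)};\mathcal E_v]$. For large $D$ we obtain
$$\mathbb E[1-\mu_{e(v)}\mid\mathcal E_v]\le3\theta+o(1). \tag{12}$$

It remains to pass from hubs to an ordinary vertex $v$. The observer can turn $v$ into a hub. Add independent non-planted $W$-edges at $v$, with uniform other endpoints and weights of density proportional to $p$ on $W$, until its degree is $D$. In the sparse case, then do the same at each of its neighbours.

Call this padding successful if $e(v)$ is a $W$-edge and none of these degrees already exceeded $D$. At most $kD$ vertices are involved, so Poisson tail bounds show that it fails with probability at most $\theta+o_D(1)+o(1)$.

Given their number, the non-planted $W$-edges at a vertex are independent and have the law of the added ones. Coincidences among the boundedly many endpoints have probability $o(1)$. Conditioned on success, the padded instance therefore has the law of $(G,M)$ given $\mathcal E_v$, up to $o(1)$ in total variation.

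Guess $e(v)$ by sampling from the posterior formula applied to the padded instance. By (12), the guess is wrong with probability at most $5\theta$ for large $D$ and $N$. The optimal guess does at least as well, so
$$\Delta_N(c)=1-\mathbb E\sum_{e\ni v}\mu_e^2\le2\Big(1-\mathbb E\max_{e\ni v}\mu_e\Big)\le10\theta=\frac\alpha8.$$
Lemma 1 gives $c_{\rm it}\ge(1+\delta)c_{\rm alg}$. ∎

## VI. Conclusions

The first-order algorithmic transition and the hard phase predicted in Ref. [5] occur for every $k\ge3$, whatever the weight densities. For large $k$ the transition lies at $c\sim ek\chi$. The algorithmic results, Theorems 1 and 2, use only the limiting tree and the estimate (B1). Both are unchanged in the $k$-partite ensemble of Ref. [6], so these theorems hold there too.

Hardness is proved for local algorithms of any fixed radius; for all polynomial-time algorithms it remains a conjecture. The separation given by our proof is small, and we obtain no closed form for $c_{\rm alg}$ at fixed $k$. The mixed ensemble of Ref. [5] is not treated.

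## Appendix A: Proof of Lemma 1

Let $Z_j$ be the sum of $L(M')/L(M)$ over perfect matchings with $|M\setminus M'|=j$. Put $F=\ln\sum_jZ_j=-\ln\mathbb P[M\mid G]\ge0$.

**Nearby matchings.** The first-moment count, as in Ref. [6], and Stirling's formula give
$$\mathbb E\sqrt{Z_j}\le\binom Nj\frac{(kj)!}{j!}\Big(\frac{c\mathcal B^2}{kn^{k-1}}\Big)^j\le\sqrt k\,\Big[c\mathcal B^2\Big(\frac j{eN}\Big)^{k-2}\Big]^j.$$
Choose $\alpha\in(0,1)$ with $\bar c\mathcal B^2\alpha^{k-2}\le\frac12$. For every $c\le\bar c$,
$$\sum_{1\le j\le\alpha N}Z_j\to0\quad\text{in probability}. \tag{A1}$$

**Concentration.** The same count shows $\mathbb Ee^{F/2}<\infty$. Deleting a non-planted edge $e$ changes $F$ by $\ln(1-\mu_e)$. For a planted edge, $F+\ln\mu_e$ does not depend on $w_e$. Fix the planted tuples, by symmetry, and apply the Efron–Stein inequality, the Poisson Poincaré inequality and the Mecke formula [11]. They give
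$$\operatorname{Var}F\le\mathbb E\sum_e\big[\mu_e\ln^2\mu_e+(1-\mu_e)\ln^2(1-\mu_e)\big].$$
The summand is at most a constant times $\sqrt{\mu_e(1-\mu_e)}$. By (2), $\operatorname{Var}F=O(N)$.

**Distant matchings.** For a posterior sample $M'$ we have $\mathbb E|M\setminus M'|=N\Delta_N$. By hypothesis, the posterior mass at distance greater than $\alpha N$ is therefore at most $\frac12$ with probability at least $\frac34-o(1)$. With (A1), this gives $\mathbb P[F\le\ln3]\ge\frac12$ for large $N$. The variance bound forces $\mathbb EF=O(\sqrt N)$.

Now take any $c_1<c$ and retain each non-planted edge with probability $c_1/c$. This produces the ensemble at $c_1$. The conditional mean of the new value of $\sum_{j>\alpha N}Z_j$ is at most $(c_1/c)^{\alpha N}e^F$, which tends to zero in probability. With (A1), the posterior probability of $M$ at $c_1$ tends to one. Hence $c_{\rm it}\ge c$. ∎

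## Appendix B: Exact recovery in polynomial time

We work in the sparse case with $c<c_{\rm alg}$. As in linear-programming decoding of expander codes [12], sparsity of small sets lets a linear program correct a small fraction of errors.

For $T\subseteq M$, let $d_T(f)$ be the number of vertices of $f$ covered by $T$. There is $\alpha'>0$ such that, with high probability,
$$\sum_{f\notin M}(d_T(f)-1)_+\le\tfrac54|T|\qquad\text{for all }T\subseteq M\text{ with }|T|\le\alpha'N. \tag{B1}$$
Indeed, fix $T$ of size $j$. The numbers of non-planted edges with $d_T=i$ are independent Poisson variables, with means at most $cN\binom ki(j/N)^i$. If $\Xi$ is the sum in (B1), it follows that $\mathbb E(N/j)^\Xi\le e^{c2^kj}$. By Markov's inequality and a union bound, (B1) fails with probability at most
$$\sum_{1\le j\le\alpha'N}\big[e^{1+c2^k}(j/N)^{1/4}\big]^j,$$
which tends to zero for small $\alpha'$.

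Run BP for a large fixed number of iterations, and delete every accepted edge that meets another. Each false edge destroys at most $k$ true ones. By the law of large numbers for local counts, we obtain with high probability a partial matching $\hat M$ for which $T=M\setminus\hat M$ has size at most $\alpha'N$. Now solve
$$\max\sum_{e\in\hat M}x_e\qquad\text{subject to}\qquad x\ge0,\quad\sum_{e\ni v}x_e=1\ \text{ for all }v.$$

We show that the indicator of $M$ is the unique optimum. For feasible $x$, put $y_e=1-x_e$ on $M$. Let $y(T)$ and $y(M)$ denote its sums over $T$ and $M$. Summing the constraints gives $y(M)=\sum_{f\notin M}x_f$.

If $f\notin M$ and $x_f>s$, then $y_e>s$ for every planted edge meeting $f$. Apply (B1) to $\{e\in T:y_e>s\}$ and integrate over $s$ to get
$$\sum_{f\notin M}x_f\,(d_T(f)-1)_+\le\tfrac54\,y(T). \tag{B2}$$
Hence $k\,y(T)=\sum_{f\notin M}x_fd_T(f)\le y(M)+\frac54y(T)$, and so $y(T)\le\frac47y(M)$.

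Since $\hat M$ is a matching, each $f\in\hat M\setminus M$ has $d_T(f)=k\ge3$. By (B2), these edges carry total mass at most $\frac58y(T)$. The objective at $x$ minus its value at $M$ is therefore at most
$$-y(M)+y(T)+\tfrac58y(T)\le-\tfrac1{14}\,y(M).$$
This is negative unless $x$ is the indicator of $M$. ∎
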